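\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Assouad}{\dim_{\mathrm{A}}}
\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Sets which avoid long arithmetic progressions]{Sharp dimension bounds for sets which uniformly avoid long arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(k,\epsilon)$ be the supremum of the Assouad dimensions of subsets of $\R$ containing no $\epsilon$-approximate arithmetic progression of length $k$. We prove that
\[
D(k,\epsilon)=1-\frac{1+2\epsilon}{k\log 2}+o(1/k)\qquad(k\to\infty)
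\]
for every fixed $\epsilon\in[\epsilon_0,1)$, where $\epsilon_0=0.1264\ldots$. Thus the Cantor sets of Fraser, Saito and Yu are asymptotically extremal in this range. The range is nearly best possible, since we show that the formula is false for every $\epsilon<1/9$. For small $\epsilon$ we more than double the lower bound for $k(1-D(k,\epsilon))$ due to Fraser, Shmerkin and Yavicoli.

We also give an explicit upper bound for each finite $k$. It determines $D(k,\epsilon)$ exactly when $\epsilon\geq 0.71$, and when $k=3$ and $\epsilon\geq 0.22$.
\end{abstract}

\maketitle

\section{Approximate progressions and dimension}

By Szemer\'edi's theorem \cite{Sz}, a dense set of integers contains arithmetic progressions of every length. In the real line, dimension cannot play the role of density: Keleti \cite{K} found compact sets of Hausdorff dimension $1$ with no progression of length $3$. The situation changes if small errors are allowed. Given an integer $k\geq3$ and $\epsilon\in(0,1)$, we say that $F\subset\R$ \emph{contains a $(k,\epsilon)$-AP} if there are points $b_0,\dots,b_{k-1}\in F$ and a progression $a_i=a_0+i\Delta$, with \emph{gap length} $\Delta>0$, such that
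\[
|a_i-b_i|\leq\epsilon\Delta\qquad(0\leq i\leq k-1).
\]
We do not require the $b_i$ to be distinct, although they must be if $\epsilon<1/2$. Fraser and Yu \cite{FY} showed that $F$ contains $(k,\epsilon)$-APs for all $k$ and $\epsilon$ precisely when its Assouad dimension is $1$.

Recall that the \emph{Assouad dimension} $\Assouad F$ is the infimum of those $s\geq 0$ for which there is a constant $C$ such that, whenever $x\in F$ and $0<r<R$, the set $F\cap[x-R,x+R]$ can be covered by at most $C(R/r)^s$ intervals of length $r$. It is never smaller than the Hausdorff dimension $\Haus F$. If $F$ is the attractor of finitely many similarities, with ratios $x_i$, which map a compact interval onto pairwise disjoint subintervals, then both dimensions equal the solution $s$ of $\sum_i x_i^s=1$; see \cite{Fa,Fr}. Our aim is to find
\[
D(k,\epsilon)=\sup\{\Assouad F \,:\, F\subset\R\text{ contains no $(k,\epsilon)$-AP}\}.
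\]
All the examples used below have equal Hausdorff and Assouad dimensions, so our results also hold with $\Haus$ in this definition.

The problem was posed by Fraser, Saito and Yu \cite{FSY}, who proved that
\begin{equation}\label{eq:FSY}
\frac{\log 2}{\log\frac{2k-2-4\epsilon}{k-2-4\epsilon}}\ \leq\ D(k,\epsilon)\ \leq\ 1+\frac{\log(1-1/k)}{\log\big(k\lceil 1/(2\epsilon)\rceil\big)}.
\end{equation}
The lower bound, valid for $\epsilon<(k-2)/4$, comes from a symmetric Cantor set. Fraser, Shmerkin and Yavicoli \cite[Theorem 1.1(c)]{FShY} improved the upper bound for $\epsilon<1/10$ to
\begin{equation}\label{eq:FShY}
D(k,\epsilon)\leq\frac{\log(\lceil1/\epsilon\rceil+1)}{\log(\lceil1/\epsilon\rceil+1)-\log(1-1/k)}.
\end{equation}
For fixed $\epsilon<1/10$ these estimates give
\begin{equation}\label{eq:old}
\frac{1}{\log(\lceil1/\epsilon\rceil+1)}\leq\liminf_{k\to\infty}k\big(1-D(k,\epsilon)\big)\leq\limsup_{k\to\infty}k\big(1-D(k,\epsilon)\big)\leq\frac{1+2\epsilon}{\log 2},
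\end{equation}
and the last inequality holds for all $\epsilon\in(0,1)$. As far as we know, these are the best previous bounds for long progressions, and no positive value of $D(k,\epsilon)$ has been computed.

The opposite regime, where $k$ is fixed and $\epsilon\to0$, is governed by the size $r_k(N)$ of the largest subset of $\{1,\dots,N\}$ with no $k$-term progression. By \cite{FShY} and independent work of Saito \cite{Sa}, the quantity $1-D(k,\epsilon)$ then lies between $\frac12+o(1)$ and $1+o(1)$ times $\log(N/r_k(N))/\log N$, where $N=\lceil1/\epsilon\rceil$. R\"odl and Sales \cite{RS} obtained related results for sets of integers. We do not improve the bounds in that regime.

\section{Results}

Our main theorem is the following upper bound. Logarithms are natural unless a base is shown.

\begin{thm}\label{Th1}
Fix $\epsilon\in(0,1)$ and put
\[
\gamma(\epsilon)=\min\left\{\frac{1+2\epsilon}{\log 2},\ \min_{n\geq3}\frac{2+2n\epsilon}{\log(n+1)}\right\},
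\]
where $n$ runs over integers. If $0<c<\gamma(\epsilon)$ and $k$ is sufficiently large in terms of $c$ and $\epsilon$, then every $F\subset\R$ containing no $(k,\epsilon)$-AP satisfies
\[
\Assouad F\leq 1-\frac ck.
\]
Moreover, if
\[
\epsilon\geq\epsilon_0:=\frac{\log_27-2}{2(6-\log_27)}=0.1264\ldots,
\]
then $\gamma(\epsilon)=(1+2\epsilon)/\log2$, and
\begin{equation}\label{eq:sharp}
D(k,\epsilon)=1-\frac{1+2\epsilon}{k\log 2}+o(1/k)\qquad\text{as }k\to\infty.
\end{equation}
\end{thm}

The proof is in Section \ref{proof1}. Following the proof of \eqref{eq:FShY} in \cite{FShY}, we repeatedly cut intervals at the holes of $F$. The new step is to vary the gap length of a progression as well as its position. The holes then give a covering of a two-dimensional torus by strips, which we analyse by R\'edei's polynomial method.

It is natural to hope that \eqref{eq:sharp} holds for every $\epsilon$. Our second theorem shows that it does not, and that $\epsilon_0$ cannot be lowered by much.

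\begin{thm}\label{Th2}
Fix $\epsilon\in(0,1/9)$. There is a constant $c<(1+2\epsilon)/\log2$ such that, for all sufficiently large $k$, some self-similar set $F\subset\R$ contains no $(k,\epsilon)$-AP and satisfies
\[
\Haus F=\Assouad F\geq1-\frac ck.
\]
\end{thm}

We prove this in Section \ref{proof2}. Our last theorem concerns finite $k$. If $k\leq4$ and $\epsilon\geq1/2$, then any two-point set contains a $(k,\epsilon)$-AP: compare $\{0,1\}$ with the progression $-\frac14,\frac14,\frac34,\frac54$. In all other cases $2\epsilon<\lfloor(k-1)/2\rfloor$, and we define $s_*\in(0,1)$ by
\[
\left(\left\lceil\tfrac{k-1}2\right\rceil-2\epsilon\right)^{s_*}+\left(\left\lfloor\tfrac{k-1}2\right\rfloor-2\epsilon\right)^{s_*}=(k-2\epsilon)^{s_*}.
\]
For integers $m\geq2$ we put
\[
s_m=\frac{\log m}{\log\frac{m(k-2\epsilon)}{k-1-2m\epsilon}}\quad\text{if }2m\epsilon<k-1,\qquad s_m=0\quad\text{otherwise}.
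\]
By concavity $s_*\leq s_2$, with equality when $k$ is odd.

\begin{thm}\label{Th3}
Let $k\geq3$ and $\epsilon\in(0,1)$ satisfy $2\epsilon<\lfloor(k-1)/2\rfloor$. Then
\[
s_*\leq D(k,\epsilon)\leq\max\{s_*,s_3,s_4,\dots\}.
\]
If $s_3\leq s_*$, then $D(k,\epsilon)=s_*$. This is the case for every $k\geq5$ when $\epsilon\geq0.71$, and for $k=3$ when $0.22\leq\epsilon<1/2$.
\end{thm}

The proof is in Section \ref{proof3}. For example, $D(3,1/4)=\log2/\log5$.

\subsection{Comparison with the earlier bounds}

For small $\epsilon$ our bounds do not match the constructions, but they still improve \eqref{eq:FSY}--\eqref{eq:old}.

\begin{lma}\label{compare}
If $\epsilon\leq1/3$, then $\gamma(\epsilon)>2/\log(1+1/\epsilon)$. For all $k\geq3$, $\epsilon\in(0,1)$ and $m\geq2$,
\begin{equation}\label{eq:simple}
s_m<\frac{\log\left(1+\frac1{2\epsilon}\right)}{\log\left(1+\frac1{2\epsilon}\right)-\log(1-1/k)}.
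\end{equation}
\end{lma}

\begin{proof}
Bernoulli's inequality gives $(1+1/\epsilon)^{1+n\epsilon}>n+1$. Also $\log(1+1/\epsilon)\geq2\log2$ when $\epsilon\leq1/3$. The first claim follows. For the second, suppose $s_m>0$ and put $x=1+2(m-1)\epsilon$. By Bernoulli's inequality again,
\[
\frac{k-1-2m\epsilon}{k-2\epsilon}\leq1-\frac xk\leq\left(1-\frac1k\right)^x\qquad\text{and}\qquad m<\left(1+\frac1{2\epsilon}\right)^x.
\]
Hence $1/s_m-1>-\log(1-1/k)/\log(1+\frac1{2\epsilon})$.
\end{proof}

Thus Theorem \ref{Th1} more than doubles the lower bound in \eqref{eq:old}. At $\epsilon=1/20$, for instance, it narrows the range $[0.32,1.59]$ given by \eqref{eq:old} to $[1.24,1.59]$. The right side of \eqref{eq:simple} is smaller than the upper bounds in both \eqref{eq:FSY} and \eqref{eq:FShY}, so Theorem \ref{Th3} improves these for all $k$ and $\epsilon$.

\section{Proof of Theorem \ref{Th1}}\label{proof1}

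From now on we write
\[
\sigma=2\epsilon.
\]
We use $|\cdot|$ for Lebesgue measure on $\R$ or on $\T=\R/\Z$, and $\|x\|$ for the distance from $x$ to $\Z$.

\subsection{Holes and splittings}

Suppose $F$ contains no $(k,\epsilon)$-AP, and let $E$ be its closure. A \emph{hole} is a bounded component of $\R\setminus E$. An \emph{$E$-interval} is an interval $[a,b]$ with $a<b$ and $a,b\in E$. If a hole $J$ has $|J|\geq\sigma\Delta$, its \emph{$\Delta$-core} is the concentric closed interval of length $|J|-\sigma\Delta$. Shorter holes have no $\Delta$-core.

\begin{lma}\label{core}
Let $[a,b]$ be an $E$-interval. Every $k$-term progression with gap length $\Delta$ contained in $(a-\epsilon\Delta,b+\epsilon\Delta)$ meets the $\Delta$-core of a hole in $[a,b]$.
\end{lma}

\begin{proof}
Otherwise every term is at distance less than $\epsilon\Delta$ from $E$, and hence from $F$.
\end{proof}

Removing $n\geq1$ holes from an $E$-interval $I$ leaves \emph{pieces} $I_0,\dots,I_n$. Each is a point or an $E$-interval, and together they cover $E\cap I$. We call this a \emph{splitting} of $I$, and say that it is \emph{$s$-good} if $\sum_i|I_i|^s\leq|I|^s$.

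\begin{lma}\label{split}
Let $s,\rho\in(0,1)$ and $n_0\geq1$. Suppose that every $E$-interval $I$ has an $s$-good splitting which removes at most $n_0$ holes, of total length at least $\rho|I|$. Then $\Assouad F\leq s$.
\end{lma}

\begin{proof}
Fix $t>s$ and put $\theta=(1-\rho)^{t-s}<1$. The given splittings satisfy $\sum_i|I_i|^t\leq\theta|I|^t$. Let $x\in F$ and $0<r<R$. Starting with the convex hull of $E\cap[x-R,x+R]$, repeatedly split every interval of length at least $r$. The $t$-th powers of the lengths of the intervals in all generations sum to at most $(2R)^t/(1-\theta)$. Therefore at most $(2R/r)^t/(1-\theta)$ intervals are ever split. We finish with at most $1+n_0(2R/r)^t/(1-\theta)$ pieces, each of length less than $r$, and they cover $F\cap[x-R,x+R]$. Hence $\Assouad F\leq t$.
\end{proof}

\subsection{Covering the torus by strips}

If strips cover a torus, then their total measure is at least $1$. The next lemma doubles this bound. Its proof uses R\'edei's lacunary polynomials \cite{Re}, as in Blokhuis's work on blocking sets \cite{B}. It closely follows the argument of Shakan \cite{Sh}, who treated the analogue over $\F_p$ in which the $B_j$ are copies of a single interval.

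\begin{lma}\label{torus}
Let $t_1,\dots,t_r$ be distinct integers, and let $B_1,\dots,B_r\subset\T$ be finite unions of arcs. If $|B_j|<1$ for each $j$ and $\sum_j|B_j|<2$, then there is $(y,\alpha)\in\T^2$ with $y+t_j\alpha\notin B_j$ for all $j$.
\end{lma}

\begin{proof}
For a prime $p$ let $S_j=\{z\in\F_p:z/p\in B_j\}$, $n_j=\#S_j$ and $N=\sum_jn_j$. Since $n_j=p|B_j|+O(1)$, we may choose $p$ so large that the $t_j$ are distinct modulo $p$, each $n_j<p$, and $N\leq2p-r$. If the lemma fails, then
\[
P(Y,Z)=\prod_{j=1}^r\prod_{z\in S_j}(Y+t_jZ-z)
\]
vanishes on $\F_p^2$. It therefore reduces to the zero polynomial under the substitutions $Y^p\mapsto Y$ and $Z^p\mapsto Z$. These substitutions lower the total degree, so $P$ contains no monomial $Y^iZ^{N-i}$ with $i<p$ and $N-i<p$. Setting $Z=1$ in the part of $P$ of degree $N$, we find that the monic polynomial
\[
f(Y)=\prod_{j=1}^r(Y+t_j)^{n_j}
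\]
has no term $Y^i$ with $N-p<i<p$. Hence $N\geq p$, and
\[
f=Y^pf_1+f_0,\qquad\deg f_1=N-p,\qquad\deg f_0\leq N-p.
\]
Since $(Y^p)'=0$, we have
\[
W:=f'f_1-ff_1'=f_0'f_1-f_0f_1'.
\]
The first expression shows that $W$ has at least $N-r$ roots, counted with multiplicity. The second shows that $\deg W\leq2(N-p)-1<N-r$. Thus $W=0$, that is, $f'/f=f_1'/f_1$. Comparing residues, the multiplicity of $-t_j$ as a root of $f_1$ is congruent to $n_j$ modulo $p$. As $n_j<p$, this multiplicity is at least $n_j$. So $\deg f_1\geq N$, a contradiction.
\end{proof}

\subsection{Finding a good splitting}

Fix $0<c<\gamma=\gamma(\epsilon)$. We have
\begin{equation}\label{eq:gamma}
1+\sigma\geq\gamma\log2\qquad\text{and}\qquad2+n\sigma\geq\gamma\log(n+1)\quad(n\geq1),
\end{equation}
the cases $n=1,2$ of the second inequality being consequences of the first. Put $\delta=\min\{1,\frac12(\gamma-c)\log2\}$. Choose positive integers $n_0$ and $Q$ with
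\[
n_0\sigma/2\geq c\log(n_0+1)+1,\qquad Q\geq5n_0/\delta,
\]
and put $\eta=1/Q$. These constants depend only on $c$ and $\epsilon$, as do the implied constants in this subsection.

Let $I$ be an $E$-interval. By rescaling we may assume that $|I|=k$.

\begin{lma}\label{key}
There are $n$ holes in $I$, where $1\leq n\leq n_0$, whose total length $M$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $M\geq c\log(n+1)+\delta$;
\item[(ii)] $M\geq c\log2+\delta$, and the midpoints of the holes are within distance $2Q^{n_0}$ of one another.
\end{enumerate}
\end{lma}

\begin{proof}
Let $J_1,\dots,J_n$ be all the holes in $I$ of length at least $\sigma/(1+\eta)$. Write $g_j$ for their lengths and $h_j$ for their midpoints. Lemma \ref{core} with $\Delta=1$ shows that $n\geq1$. If $n\geq n_0$, then any $n_0$ of these holes satisfy (i). If some $g_j\geq1+\sigma$, then $J_j$ alone satisfies (i), by \eqref{eq:gamma}. So we may assume that $n<n_0$ and that $g_j<3$ for all $j$.

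Apply Dirichlet's simultaneous approximation theorem to the numbers $Q^{-n_0-1}h_j$. It gives integers $t_j$ and $1\leq q\leq Q^{n_0}$ such that $\tau=qQ^{-n_0-1}$ satisfies
\begin{equation}\label{eq:dir}
|\tau h_j-t_j|\leq\eta\quad(1\leq j\leq n),\qquad \eta Q^{-n_0}\leq\tau\leq\eta.
\end{equation}

Take any $(y,\alpha)\in[0,1)^2$ and put $\Delta=(1+\tau\alpha)^{-1}$, so that $(1+\eta)^{-1}\leq\Delta\leq1$. The progression $\{x\in\R:x/\Delta+y\in\Z\}$ has at least $k$ consecutive terms in $I$. By Lemma \ref{core} it meets the $\Delta$-core of a hole in $I$, and this hole must be one of the $J_j$. For this $j$,
\[
\left\|y+\frac{h_j}\Delta\right\|\leq\frac12\left(\frac{g_j}\Delta-\sigma\right)\leq\frac{g_j-\sigma+3\eta}2.
\]
Now $h_j/\Delta=h_j+\alpha\tau h_j$, so \eqref{eq:dir} gives
\[
\|y+t_j\alpha+h_j\|\leq\frac{w_j}2,\qquad\text{where }w_j=g_j-\sigma+5\eta.
\]
Note that all the $w_j$ are positive.

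For each integer $t$ occurring among the $t_j$, let $B_t\subset\T$ be the union, over those $j$ with $t_j=t$, of the closed arcs with centre $-h_j$ and radius $w_j/2$. We have just shown that every $(y,\alpha)\in\T^2$ satisfies $y+t\alpha\in B_t$ for some $t$. By Lemma \ref{torus}, either $\sum_jw_j\geq2$, or $\sum_{j:\,t_j=t}w_j\geq1$ for some $t$.

In the first case we take all $n$ holes. Since $5n\eta\leq\delta$, \eqref{eq:gamma} gives
\[
M\geq2+n\sigma-\delta\geq\gamma\log(n+1)-\delta\geq c\log(n+1)+\delta,
\]
which is (i). In the second case we take the holes with $t_j=t$. Then $M\geq1+\sigma-\delta\geq c\log2+\delta$. By \eqref{eq:dir} their midpoints are within $2\eta/\tau\leq2Q^{n_0}$ of one another, which is (ii).
\end{proof}

Split $I$ at the holes given by Lemma \ref{key}, and put
\[
x_i=|I_i|/k,\qquad H=\sum_ix_i\log(1/x_i),
\]
with $0\log(1/0)=0$. Taylor's theorem gives $x^{1-u}=x+ux\log(1/x)+O(u^2)$ uniformly for $x\in[0,1]$ and $u\in[0,1/2]$. Therefore
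\begin{equation}\label{eq:taylor}
\sum_ix_i^{1-c/k}=1-\frac{M-cH}k+O(k^{-2}).
\end{equation}
If $m$ of the $x_i$ have sum $X$, then by concavity they contribute at most $X\log(m/X)\leq\log m+(1-X)$ to $H$. In case (i) it follows that $H\leq\log(n+1)+M/k$. In case (ii), all but the two outer pieces have length at most $2Q^{n_0}$, and so
\[
H\leq\log2+\frac Mk+O\left(\frac{\log k}k\right).
\]
In both cases $M-cH\geq\delta/2$ once $k$ is large in terms of $c$ and $\epsilon$. By \eqref{eq:taylor}, the splitting is $(1-c/k)$-good for all large $k$, uniformly in $F$ and $I$. Lemma \ref{split}, with $\rho=\delta/k$, now gives $\Assouad F\leq1-c/k$.

It remains to prove the last assertion of the theorem. We have $\gamma(\epsilon)=(1+\sigma)/\log2$ if and only if
\[
\sigma\geq\frac{\log_2(n+1)-2}{n-\log_2(n+1)}\qquad\text{for all }n\geq3.
\]
For $n=3,4,5$ the right side equals $0$, $0.19\ldots$ and $0.24\ldots$. For $n=6$ it equals $2\epsilon_0>1/4$. For $n\geq7$ it is at most $1/4$, because $5\log_2(n+1)\leq n+8$. So the condition is exactly $\epsilon\geq\epsilon_0$. This proves the upper bound in \eqref{eq:sharp}. The matching lower bound follows from \eqref{eq:FSY}, or from Theorem \ref{Th3}.\qed

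\section{Proof of Theorem \ref{Th2}}\label{proof2}

In the Cantor sets of \cite{FSY}, the central hole of each construction interval is just too long for a $(k,\epsilon)$-AP to cross. We shorten it slightly. A progression which now crosses it is almost determined by its gap length, and we position the six holes of the next two generations so that it must run into one of them.

Fix $\sigma=2\epsilon<2/9$ and put
\[
w_{\pm2}=\frac{1-\sigma}2,\qquad w_{\pm1}=w_{\pm3}=\frac{1-3\sigma}4.
\]

\begin{lma}\label{tile}
There are $\zeta>0$ and real numbers $z_j$, $j\in\{\pm1,\pm2,\pm3\}$, such that for every $\xi\in\R$ we have $\|j(\xi-z_j)\|\leq w_j/2-\zeta$ for some $j$.
\end{lma}

\begin{proof}
The open set $U_j=\{\xi:\|j(\xi-z_j)\|<w_j/2\}$ contains the open interval with centre $z_j$ and length $w_j/|j|$. Since
\[
w_1+\frac{w_2}2+\frac{w_{-2}}2+\frac{w_3}3=\frac{5-9\sigma}6>\frac12,
\]
we can choose $z_1,z_2,z_{-2},z_3$ so that $U_1,U_2,U_{-2},U_3$ cover $[0,1/2]$. Put $z_{-1}=z_1+1/2$ and $z_{-3}=z_3+1/2$. The sets $U_{\pm2}$ have period $1/2$, so $U_{-1},U_2,U_{-2},U_{-3}$ cover $[1/2,1]$. All six sets have period $1$, and $\zeta$ exists by compactness.
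\end{proof}

Let $\eta\in(0,1/10)$ be small in terms of $\zeta$, and let $k$ be large in terms of $\eta$. From $I=[-k/2,k/2]$ remove seven open intervals $J_j$, $-3\leq j\leq3$, with midpoints $h_j$ and lengths $g_j$ defined as follows. For the central interval,
\[
h_0=0,\qquad g_0=(1+\sigma)(1-\eta).
\]
For $j\neq0$, choose $e_j\in[0,1)$ with $e_j\equiv\frac12-jz_j\pmod1$, and put
\[
h_j=\frac{jk}8+e_j,\qquad g_j=\left(1+\frac\eta4\right)(w_j+\sigma).
\]
Here $w_j+\sigma$ equals $(1+\sigma)/2$ for $j=\pm2$, and $(1+\sigma)/4$ for odd $j$. Let $F$ be the attractor of the eight increasing similarities which map $I$ onto the remaining intervals.

The total length removed is $M=(1+\sigma)(3-\eta/2)$, and each contraction ratio is $1/8+O(1/k)$. The expansion \eqref{eq:taylor} applies with $H=\log8+O(1/k)$. It shows that $\Haus F\geq1-c/k$ for large $k$, whenever
\[
c>\frac M{\log8}=\left(1-\frac\eta6\right)\frac{1+\sigma}{\log2}.
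\]
It therefore suffices to show that $F$ contains no $(k,\epsilon)$-AP.

Suppose that $b_0<\dots<b_{k-1}$ is one, approximating $a_i=a_0+i\Delta$. By self-similarity we may assume that it does not lie in one of the eight intervals. It then \emph{crosses} some $J_j$, meaning that two consecutive $b_i$ lie on opposite sides of $J_j$. Crossing $J_j$ forces $(1+\sigma)\Delta\geq g_j$. On the other hand, if all the $b_i$ lie in an interval of length $\ell$, then $\Delta\leq\ell/(k-1-\sigma)$.

If $J_0$ is not crossed, we may take $\ell=k/2$. For large $k$ this shows that $J_{\pm2}$ are not crossed. We may then take $\ell=k/4+1$, which shows that no $J_j$ is crossed. Hence $J_0$ must be crossed, say by $b_i$ and $b_{i+1}$, and
\[
1-\eta\leq\Delta\leq\frac k{k-1-\sigma}\leq1+\eta.
\]
Let $x=(a_i+a_{i+1})/2$. Since $a_i\leq-g_0/2+\epsilon\Delta$ and $a_{i+1}\geq g_0/2-\epsilon\Delta$, we have
\[
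|x|\leq\frac{(1+\sigma)\Delta-g_0}2\leq2\eta.
\]
Put $\xi=k/(8\Delta)$, and let $j$ be given by Lemma \ref{tile}. With absolute implied constants,
\[
\frac{h_j-x}\Delta-\frac12=j\xi+e_j-\frac12+O(\eta)\equiv j(\xi-z_j)+O(\eta)\pmod1.
\]
So some point $a\in x+(\Z+\frac12)\Delta=a_0+\Z\Delta$ satisfies
\[
|a-h_j|+\epsilon\Delta\leq\frac{w_j+\sigma}2-\zeta+O(\eta)<\frac{g_j}2,
\]
provided $\eta$ is small enough. Thus $[a-\epsilon\Delta,a+\epsilon\Delta]\subset J_j$.

Finally, the $a_i$ lie in $[-k/2-1,k/2+1]$ and span a length of at least $0.9(k-1)$. Hence $a_0\leq-0.4k+2$ and $a_{k-1}\geq0.4k-2$. As $|a|\leq3k/8+2$, the point $a$ is one of $a_0,\dots,a_{k-1}$ when $k$ is large. But no point of $F$ is within $\epsilon\Delta$ of $a$, which is a contradiction.\qed

\section{Proof of Theorem \ref{Th3}}\label{proof3}

Write $u=\lceil(k-1)/2\rceil$ and $v=\lfloor(k-1)/2\rfloor$, so that $u+v=k-1$ and $\sigma<v\leq u$.

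\subsection{The upper bound}

Let $s=\max\{s_*,s_3,s_4,\dots\}$, and suppose $F$ contains no $(k,\epsilon)$-AP. Let $I=[a,b]$ be an $E$-interval, rescaled so that $|I|=k-\sigma$. We show that removing all holes in $I$ of length at least $\sigma$ gives an $s$-good splitting.

Let $n$ be the number of these holes, and $M$ their total length. For each $x\in(a-\epsilon,a-\epsilon+1)$, the progression $x,x+1,\dots,x+k-1$ lies in $(a-\epsilon,b+\epsilon)$, and so meets a $1$-core by Lemma \ref{core}. The $1$-cores therefore have total length at least $1$. Thus $n\geq1$ and
\[
M\geq1+n\sigma.
\]
If $n\geq2$, then the $m=n+1\geq3$ pieces have total length at most $k-1-m\sigma$. By concavity, and since $s\geq s_m$,
\[
\sum_i|I_i|^s\leq m^{1-s}(k-1-m\sigma)^s\leq(k-\sigma)^s.
\]

Suppose instead that $n=1$. Let the hole $J$ have midpoint $h$ and length $g\geq1+\sigma$, and let the left and right pieces have lengths $L$ and $R$. Put $\Delta_1=g/(1+\sigma)\geq1$. If $\Delta>\Delta_1$, then no hole in $I$ other than $J$ has a $\Delta$-core, and any $\Delta$-core of $J$ has length less than $\Delta$. So $h+(\Z+\frac12)\Delta$ misses all $\Delta$-cores in $I$. By Lemma \ref{core}, it has at most $k-1$ points in $(a-\epsilon\Delta,b+\epsilon\Delta)$. Hence there are integers $u',v'\geq0$ with $u'+v'=k-1$ and
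\[
h-a\leq(u'+\tfrac12-\epsilon)\Delta,\qquad b-h\leq(v'+\tfrac12-\epsilon)\Delta.
\]
Let $\Delta$ decrease to $\Delta_1$ along a sequence on which $u'$ and $v'$ are constant. Subtracting $g/2$, we obtain
\[
0\leq L\leq(u'-\sigma)\Delta_1,\qquad0\leq R\leq(v'-\sigma)\Delta_1.
\]
The expression $(L+R+g)^s-L^s-R^s$ is decreasing in each of $L$ and $R$. It is therefore at least $\Delta_1^s$ times
\[
(k-\sigma)^s-(u'-\sigma)^s-(v'-\sigma)^s\ \geq\ (k-\sigma)^s-(u-\sigma)^s-(v-\sigma)^s\ \geq\ 0,
\]
where we used concavity and then $s\geq s_*$. So the splitting is $s$-good in this case too.

In both cases $n\leq k/\sigma$ and $M\geq|I|/k$, and Lemma \ref{split} gives $\Assouad F\leq s$.

\subsection{The lower bound}

We adjust the construction of \cite{FSY} to take account of the parity of $k$. Take $\sigma'\in(\sigma,v)$. Let $F$ be the attractor of the two increasing similarities which map $[0,k-\sigma']$ onto
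\[
[0,u-\sigma']\qquad\text{and}\qquad[u+1,k-\sigma'].
\]
These intervals have lengths $u-\sigma'$ and $v-\sigma'$, and the hole between them has length $1+\sigma'$. Thus $\Haus F\to s_*$ as $\sigma'\to\sigma$.

Suppose $F$ contains a $(k,\epsilon)$-AP with gap length $\Delta$. Sorting the $b_i$ preserves the inequalities $|a_i-b_i|\leq\epsilon\Delta$, so we may assume $b_0\leq\dots\leq b_{k-1}$. We have $b_0<b_{k-1}$ because $k-1>\sigma$. By self-similarity we may therefore assume that both intervals contain some $b_i$. Crossing the hole requires $(1+\sigma)\Delta\geq1+\sigma'$, so $\Delta>1$. Since $u+v=k-1$, either the left interval contains at least $u+1$ terms or the right interval contains at least $v+1$. Thus
\[
(u-\sigma)\Delta\leq u-\sigma'\qquad\text{or}\qquad(v-\sigma)\Delta\leq v-\sigma',
\]
and both are impossible. Hence $D(k,\epsilon)\geq s_*$.

\subsection{Cases of equality}

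If $3\sigma\geq k-1$, then $s_m=0$ for all $m\geq3$ and there is nothing to prove. Otherwise put $\kappa=1/s_*-1$ and
\[
\phi(m)=\log\frac{k-\sigma}{k-1-m\sigma}-\kappa\log m\qquad\left(2\leq m<\frac{k-1}\sigma\right).
\]
Then $s_m\leq s_*$ if and only if $\phi(m)\geq0$. The function $\phi$ is convex, and $\phi(2)\leq0$ because $s_*\leq s_2$. So $\phi(3)\geq0$ implies $\phi(m)\geq0$ for all $m\geq3$, and hence $D(k,\epsilon)=s_*$. It remains to check that $\phi(3)\geq0$ in the two stated ranges. Write $\lambda=\log_23<1.585$.

Suppose $\sigma\geq1.42$, and put $w=k-1-2\sigma>\sigma$. We have $(u-\sigma)(v-\sigma)\geq(w^2-1)/4$. Applying the inequality of arithmetic and geometric means to the equation for $s_*$ gives
\[
\kappa\log2\leq\log\frac{w+1+\sigma}{\sqrt{w^2-1}}.
\]
Consequently,
\begin{align*}
\phi(3)&\geq-\log\left(1-\frac\sigma w\right)-(\lambda-1)\log\left(1+\frac{1+\sigma}w\right)+\frac\lambda2\log\left(1-\frac1{w^2}\right)\\
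&\geq\frac{\sigma-(\lambda-1)(1+\sigma)}w+\sum_{j\geq1}\frac{\sigma^{2j}-\lambda}{2j\,w^{2j}}.
\end{align*}
Every term on the last line is positive when $\sigma\geq1.42$.

Suppose $k=3$ and $0.44\leq\sigma<2/3$. Then $s_*=s_2$ and
\[
\phi(3)=\log\frac{3-\sigma}{2-3\sigma}-\lambda\log\frac{3-\sigma}{2-2\sigma}.
\]
At $\sigma=0.44$ this equals $1.325\ldots-1.310\ldots>0$. Its derivative in $\sigma$ is
\[
\frac{\lambda-1}{3-\sigma}+\frac3{2-3\sigma}-\frac\lambda{1-\sigma},
\]
which is positive throughout the range.\qed

\section{Remaining questions}

Theorems \ref{Th1} and \ref{Th2} decide whether \eqref{eq:sharp} holds for every $\epsilon$ outside the interval $[1/9,\epsilon_0)$.

\begin{ques}
Does \eqref{eq:sharp} hold for all $\epsilon\in[1/9,1)$?
\end{ques}

We have not determined the asymptotics of $k(1-D(k,\epsilon))$ for any $\epsilon<\epsilon_0$. As $\epsilon\to0$, our lower bound $\gamma(\epsilon)$ has order $1/\log(1/\epsilon)$, while the constructions give only a constant upper bound.

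\begin{ques}
Is $\liminf_{k\to\infty}k(1-D(k,\epsilon))$ bounded below by a positive constant independent of $\epsilon$?
\end{ques}

The constant $2$ in Lemma \ref{torus} cannot be increased for general sets $B_j$. To see this, take $(t_1,t_2,t_3)=(0,1,2)$, $B_1=B_3=[1/4,1]$ and $B_2=\{x:2x\in[0,1/2]\}$; these strips cover $\T^2$ and have total measure $2$. Progress by our method would therefore have to use the fact that each hole contributes a single arc. This resembles a question of Green, recorded in \cite{Sh}, on whether the constant $2$ in Shakan's theorem can be made arbitrarily large. A similar logarithm separates the bounds of Broderick, Fishman and Simmons \cite{BFS} for the length of exact progressions in symmetric Cantor sets.

\begin{thebibliography}{FShY}

\bibitem[B]{B}
A. Blokhuis.
On the size of a blocking set in $PG(2,p)$,
\emph{Combinatorica}, {\bf 14}, (1994), 111--114.

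\bibitem[BFS]{BFS}
R. Broderick, L. Fishman and D. Simmons.
Quantitative results using variants of Schmidt's game: dimension bounds, arithmetic progressions, and more,
\emph{Acta Arith.}, {\bf 188}, (2019), 289--316.

\bibitem[Fa]{Fa}
K.~J. Falconer.
\emph{Fractal Geometry: Mathematical Foundations and Applications},
2nd Ed., John Wiley, (2003).

\bibitem[Fr]{Fr}
J.~M. Fraser.
Assouad type dimensions and homogeneity of fractals,
\emph{Trans. Amer. Math. Soc.}, {\bf 366}, (2014), 6687--6733.

\bibitem[FSY]{FSY}
J.~M. Fraser, K. Saito and H. Yu.
Dimensions of sets which uniformly avoid arithmetic progressions,
\emph{Int. Math. Res. Not. IMRN}, (2019), 4419--4430.

\bibitem[FShY]{FShY}
J.~M. Fraser, P. Shmerkin and A. Yavicoli.
Improved bounds on the dimensions of sets that avoid approximate arithmetic progressions,
\emph{J. Fourier Anal. Appl.}, {\bf 27}, (2021), arXiv:1910.10074.

\bibitem[FY]{FY}
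J.~M. Fraser and H. Yu.
Arithmetic patches, weak tangents, and dimension,
\emph{Bull. Lond. Math. Soc.}, {\bf 50}, (2018), 85--95.

\bibitem[K]{K}
T. Keleti.
Construction of one-dimensional subsets of the reals not containing similar copies of given patterns,
\emph{Anal. PDE}, {\bf 1}, (2008), 29--33.

\bibitem[Re]{Re}
L. R\'edei.
\emph{Lacunary Polynomials over Finite Fields},
North-Holland, Amsterdam, (1973).

\bibitem[RS]{RS}
V. R\"odl and M. Sales.
A blurred view of Van der Waerden type theorems,
(2021), arXiv:2102.04651.

\bibitem[Sa]{Sa}
K. Saito.
New bounds for dimensions of a set uniformly avoiding multi-dimensional arithmetic progressions,
(2019), arXiv:1910.13071.

\bibitem[Sh]{Sh}
G. Shakan.
A large gap in a dilate of a set,
(2020), arXiv:2004.14828.

\bibitem[Sz]{Sz}
E. Szemer\'edi.
On sets of integers containing no $k$ elements in arithmetic progression,
\emph{Acta Arith.}, {\bf 27}, (1975), 199--245.

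\end{thebibliography}
\end{document}
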